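\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\title{Instability of free groups of one-dimensional diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that pairs satisfying a nontrivial relation are dense among pairs of germs of conformal, real analytic or smooth diffeomorphisms in one variable. We deduce that every nondiscrete finitely generated free group of orientation-preserving smooth circle diffeomorphisms, of rank at least two, acquires a relation after an arbitrarily small perturbation. On the interval no hypothesis of nondiscreteness is needed. This answers, in dimension one, a question of Glutsyuk.
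\end{abstract}

\maketitle

\section{Introduction}

Finitely generated groups of germs of diffeomorphisms arise as holonomy groups of foliations, and they are typically free. Ilyashenko and Pyartli \cite{IP} proved this for the holonomy at infinity of polynomial foliations. For generic germs, see \cite{MRR} and \cite[Appendix]{CCGS}. Such results do not tell whether freeness can be \emph{stable}, that is, whether it can hold for an open set of generators.

For subgroups of Lie groups this question was raised by Ghys. Schottky groups are stably free, but they are discrete. Glutsyuk \cite[Theorem 1.1]{Gl} proved that every injective nondiscrete representation of a finitely generated non-abelian free group in a Lie group is a limit of non-injective ones. The case of $\mathrm{PSL}_2(\C)$ follows from earlier work of Sullivan \cite{Su}. In \cite[Question 2]{Gl}, Glutsyuk asks for an analogue of his theorem in three infinite-dimensional groups: germs of real diffeomorphisms in one variable, germs of conformal diffeomorphisms, and diffeomorphisms of a compact manifold.

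In these groups a relation is a \emph{functional} equation, so counting finitely many parameters cannot produce it. Even single examples are hard to find. Cantat, Cerveau, Guirardel and Souto \cite{CCGS} embedded surface groups in the group of analytic germs. For two generators, the closest earlier work is that of \'Ecalle and Vallet \cite{EV}. By solving particular word equations they constructed non-commuting, non-elementary analytic pairs with a relation, which they call \emph{twins}. For germs tangent to the identity they found generic divergence instead. These works do not address the approximation of a prescribed pair.

Here we give a positive answer for real germs, for conformal germs, and for orientation-preserving diffeomorphisms of the interval and of the circle. The main step concerns a linear contraction $f$ and a germ $g$. We construct a word in the rescaled germs $f^{-n}gf^n$, $n\geq1$, which is close to $g$, has \emph{exactly} the $3$-jet of $g$, and hardly depends on the other coefficients of $g$. A fixed point theorem then turns this approximate relation into a true one. On the circle, we use nondiscreteness to create a point fixed by two independent words, and apply the result on germs at that point.

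Two limitations should be stated. Manifolds of dimension at least two are not treated. Also, if neither of two analytic germs is linearizable, we approximate them in the inductive limit topology, but we do not obtain a sequence converging on one fixed disc.

\section{Main definitions}\label{sec:def}

Let $\K=\R$ or $\C$, and let $\Diff(\K,0)$ be the group of germs of $\K$-analytic diffeomorphisms fixing $0$. We regard real analytic germs as holomorphic germs with real coefficients. Put $D_r=\{z\in\C:|z|<r\}$ and $L_\lambda(z)=\lambda z$. A germ is \emph{linearizable} if it is conjugate in $\Diff(\K,0)$ to some $L_\lambda$. By Koenigs' theorem, this holds whenever its multiplier has modulus different from $1$.

\begin{defi}[Non-free pairs]
Let $F_2$ be the free group on $x,y$. A pair of germs $(f,g)$ is \emph{non-free} if $W(f,g)=\id$ for some $W\in F_2\setminus\{1\}$.
\end{defi}

For $r>0$, give the supremum distance to the set of pairs of germs that are holomorphic and bounded on $D_r$. The \emph{inductive limit topology} on $\Diff(\K,0)^2$ is the finest topology for which the inclusions of all these sets are continuous. Taylor coefficients are continuous in this topology.

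For a germ $h(z)=z+az^2+bz^3+\cdots$ tangent to the identity, put
$$
j(h)=\big(j_1(h),j_2(h)\big):=(a,\,b-a^2)\in\K^2 .
$$
This vector determines the $3$-jet of $h$. Direct computation gives
\begin{equation}\label{eq:j}
j(h\circ k)=j(h)+j(k),\qquad j(L_\nu^{-1}\circ h\circ L_\nu)=\big(\nu j_1(h),\,\nu^2j_2(h)\big).
\end{equation}

\begin{defi}[Nondegenerate germs and radical multipliers]\label{def:rad}
A germ $g=\gamma\circ L_\mu$, with $\gamma$ tangent to the identity, is \emph{nondegenerate} if both entries of $j(\gamma)$ are nonzero. A number $\lambda\in\K$ is \emph{radical} if $\lambda^d=1/q$ for some integers $d\geq1$, $q\geq2$, and if moreover $\lambda^2\notin\R$ when $\K=\C$.
\end{defi}

Radical numbers are dense in the closed unit ball of $\K$. Indeed, for $0<t<1$ and $q=\lfloor t^{-d}\rfloor$ we have $q^{-1/d}\to t$ as $d\to\infty$, and we may multiply by any $d$-th root of unity in $\K$.

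\smallskip

Now let $M$ be $[0,1]$ or $S^1=\R/\Z$. Let $F$ be the free group on a finite set $S$ with at least two elements. We write $\Rep(M)=\Diff_+^\infty(M)^S$ for the space of representations of $F$ by orientation-preserving smooth diffeomorphisms, with the $C^\infty$ topology.

The \emph{Schreier graph} of $\rho\in\Rep(M)$ has the points of $M$ as vertices. For every $p\in M$ and $s\in S$ it has an edge labelled $s$ from $p$ to $\rho(s)(p)$. Its fundamental group at $p$ is identified with the stabilizer of $p$. Stabilizers are always taken in $F$, and the trivial group counts as cyclic.

\section{Main theorems}

Theorem~A concerns the first two groups in Glutsyuk's question. It needs no hypothesis of nondiscreteness.

\begin{thmA}[Density of non-free pairs of germs]\
\begin{enumerate}
\item Let $f,g\in\Diff(\K,0)$, with $f$ linearizable. There exist $r>0$ and non-free pairs $(f_n,g_n)\in\Diff(\K,0)^2$, holomorphic on $D_r$, that converge to $(f,g)$ uniformly on $D_r$. The groups $\langle f_n,g_n\rangle$ can be chosen torsion-free, non-solvable and not free.
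\item Non-free pairs are dense in $\Diff(\K,0)^2$ in the inductive limit topology.
\item Let $f,g$ be $C^\infty$ local diffeomorphisms of $\R$ fixing $0$, and let $k\geq1$, $\varepsilon>0$. There exist $\tilde f,\tilde g$ that fix $0$, agree with $f,g$ outside $(-\varepsilon,\varepsilon)$, are $\varepsilon$-close to $f,g$ in the $C^k$ norm, and whose germs at $0$ form a non-free pair.
\end{enumerate}
\end{thmA}

The case of more generators follows by perturbing only two of them. Statement (1) shows that the relations need not come from elements of finite order or from solvability.

Theorem~B concerns the third group, in dimension one.

\begin{thmB}[Instability on the interval and on the circle]\
\begin{enumerate}
\item Non-injective representations are dense in $\Rep([0,1])$.
\item Suppose that the image of $\rho\in\Rep(S^1)$ is nondiscrete in the $C^1$ topology, or has a finite orbit. Then $\rho$ is a $C^\infty$ limit of non-injective representations.
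\end{enumerate}
\end{thmB}

A group that is nondiscrete in the $C^\infty$ topology is also nondiscrete in the $C^1$ topology, so (2) contains the literal analogue of Glutsyuk's theorem. Fuchsian Schottky groups show that some hypothesis is needed in (2).

Theorem~A is proved in Sections~\ref{sec:words} and \ref{sec:A}, and Theorem~B in Sections~\ref{sec:local} and \ref{sec:B}.

\section{Approximation by words with prescribed $3$-jets}\label{sec:words}

Throughout this section we fix a radical number $\lambda$, with $\lambda^d=1/q$, and a nondegenerate germ $g_0=\gamma_0\circ L_\mu\in\Diff(\K,0)$ that is univalent on $D_R$. Put $\beta=(\beta_1,\beta_2):=j(\gamma_0)$. Fix $0<r<R$ and $0<\varepsilon<1$, and let
$$
\mathcal B:=\big\{g\in\mathcal O(D_r):\ g\text{ has coefficients in }\K,\ \ g-g_0=O(z^4),\ \ |g-g_0|\leq\varepsilon\text{ on }D_r\big\}.
$$
For $w\in F_2$ and $g\in\mathcal B$, let $w[g]$ denote the germ $w(L_\lambda,g)$.

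The $3$-jet of $w[g]$ does not depend on $g\in\mathcal B$. If $w[g]$ is tangent to the identity, we call $w$ \emph{tangent} and write $j(w):=j(w[g])$. The elements of $\mathcal B$ are uniformly bounded and have the same multiplier. By Cauchy's estimates and the inverse function theorem, for each fixed $w$ the germs $w[g]$, $g\in\mathcal B$, are therefore holomorphic and uniformly bounded on a common disc.

Put $y_n:=x^{-n}yx^n$. The $y_n$, $n\in\Z$, form a free basis of the normal closure of $y$. Hence
\begin{equation}\label{eq:H}
y\notin H:=\langle y_n:\ n\geq1\rangle .
\end{equation}
Put also $w^{(n)}:=x^{-dn}wx^{dn}$, so that $w^{(n)}[g](z)=q^n\,w[g](z/q^n)$.

\subsection{Basic words}

The word $yy_{dn}^{-1}$ is tangent, and \eqref{eq:j} gives
\begin{equation}\label{eq:vn}
v_n:=j(yy_{dn}^{-1})=\big((1-q^{-n})\beta_1,\ (1-q^{-2n})\beta_2\big).
\end{equation}
Let $c:=yy_d^{-1}$ and
$$
e_1:=c^{-1}\big(c^{(1)}\big)^{q^2},\qquad e_2:=c\,\big(c^{(1)}\big)^{-q}.
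$$
By \eqref{eq:j}, $j(e_1)=(a_1,0)$ and $j(e_2)=(0,a_2)$, where
\begin{equation}\label{eq:a}
a_1=q^{-1}(q-1)^2\beta_1\neq0,\qquad a_2=q^{-3}(q-1)^2(q+1)\beta_2\neq0.
\end{equation}
If $\K=\C$, we add the words $e_3:=x^{-1}e_1x$ and $e_4:=x^{-1}e_2x$. They satisfy $j(e_3)=(\lambda a_1,0)$ and $j(e_4)=(0,\lambda^2a_2)$.

For both fields, the vectors $j(e_i)$ form a basis of $\K^2$ \emph{over $\R$}. Let $\Lambda$ be their span over $\Z[1/q]$. Each $j(e_i)$ has exactly one nonzero entry $a$, in a position $k\in\{1,2\}$, and
\begin{equation}\label{eq:e}
e_i^{\pm1}[g](z)=z\pm az^{k+1}+O(z^{k+2}),\quad\text{uniformly in }g\in\mathcal B.
\end{equation}
We attach to $e_i$ the vector field $X_i:=az^{k+1}\partial_z$.

\begin{defi}[Admissible words and attainable maps]
A word $w$ is \emph{admissible} if it belongs to $H$, is tangent, and satisfies $j(w)\in\Lambda$.

Let $\Omega$ be a domain containing $0$, and let $h\in\mathcal O(\Omega)$, $h(0)=0$. A word $w$ is \emph{$\eta$-close to $h$ on $\Omega$} if, for every $g\in\mathcal B$, the germ $w[g]$ extends holomorphically to $\Omega$ and satisfies $|w[g]-h|<\eta$ there. The map $h$ is \emph{attainable on $\Omega$} if, for every $\eta>0$ and every domain $\Omega'\Subset\Omega$ containing $0$, some admissible word is $\eta$-close to $h$ on $\Omega'$.
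\end{defi}

Admissible words form a group. Together with uniform continuity on compact sets, this gives two rules.
\begin{itemize}
\item[(a)] If $h$ is attainable on $\Omega$ and $k$ is attainable on a domain containing $h(\Omega)$, then $k\circ h$ is attainable on $\Omega$.
\item[(b)] Suppose that, on every domain $\Omega'\Subset\Omega$ containing $0$, the map $h$ is a uniform limit of maps attainable on $\Omega'$. Then $h$ is attainable on $\Omega$.
\end{itemize}

\subsection{Flows}

Obtaining flows as limits of high powers of rescaled germs is a classical technique, see \cite{Na,LR}. The passage from flows to univalent maps follows the scheme of Anders\'en and Lempert \cite{AL}. What we need in addition is uniformity in $g$ and exact control of $j$.

We identify a vector field with its coefficient. Let $X$ be a polynomial vector field vanishing at $0$, and let $t\in\R$. We denote by $\phi_X^t$ the time-$t$ map of $X$. We consider it on $\Omega_X^t$, the component containing $0$ of the set of points whose trajectories exist for all real times between $0$ and $t$.

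\begin{lem}[Euler's method]\label{lem:euler}
Let $t\geq0$ and $\eta>0$, and let $Q\subset\Omega_X^t$ be compact. There exist $T,\delta>0$ with the following property. Suppose that $0<s<\delta$, that $m\geq0$ is an integer with $|ms-t|<\delta$, and that $\Phi\in\mathcal O(D_T)$ satisfies $|\Phi-\id-sX|\leq\delta s$. Then $\Phi^l(Q)\subset D_T$ for $0\leq l\leq m$, and $|\Phi^m-\phi_X^t|<\eta$ on $Q$.
\end{lem}

\noindent This standard estimate is checked in the Appendix.

\begin{lem}[Basic flows with exact jets]\label{lem:basic}
Let $t\in\Z[1/q]$ and $\eta>0$, and let $\Omega'\Subset\Omega^t_{X_i}$ be a domain containing $0$. There is an admissible word $w$ with $j(w)=t\,j(e_i)$ that is $\eta$-close to $\phi^t_{X_i}$ on $\Omega'$.
\end{lem}

\begin{proof}
Let $k$ be as in \eqref{eq:e}, let $\pm$ be the sign of $t$, and put $s=q^{-kn}$. By \eqref{eq:e},
$$
(e_i^{\pm1})^{(n)}[g]=\id\pm sX_i+O(sq^{-n}),\qquad n\to\infty,
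$$
uniformly on any fixed disc and uniformly in $g\in\mathcal B$. For large $n$, the number $m=|t|/s$ is an integer. The word $w=(e_i^{(n)})^{\pm m}$ lies in $H$, and $j(w)=t\,j(e_i)$ by \eqref{eq:j}. It remains to apply Lemma~\ref{lem:euler} to the field $\pm X_i$.
\end{proof}

\begin{prop}[Small corrections of $3$-jets]\label{prop:corr}
For all $T>0$ and $0<\eta<1$ there is $\delta>0$ with the following property. Every $v\in\Lambda$ with $|v|<\delta$ equals $j(w)$ for an admissible word $w$ that is $\eta$-close to the identity on $D_T$.
\end{prop}

\begin{proof}
Write $v=\sum t_i\,j(e_i)$ with $t_i\in\Z[1/q]$. Since the $j(e_i)$ form a real basis, $t_i=O(|v|)$. For small $\delta$, the maps $\phi_{X_i}^{t_i}$ are thus defined near $\overline{D}_{T+1}$ and are within $\eta/8$ of the identity there. Lemma~\ref{lem:basic} gives admissible words $w_i$, with $j(w_i)=t_i\,j(e_i)$, that are $\eta/4$-close to the identity on $D_{T+1}$. There are at most four of them, and we take their product.
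\end{proof}

\begin{lem}[Polynomial flows]\label{lem:poly}
Let $X=O(z^2)$ be a polynomial vector field with coefficients in $\K$. Then $\phi_X^t$ is attainable on $\Omega_X^t$ for every $t\in\R$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the set of fields for which the conclusion holds. It is stable under multiplication by real numbers. It contains the $X_i$, by Lemma~\ref{lem:basic}, rule (b) and the density of $\Z[1/q]$ in $\R$.

Let $X,Y\in\mathfrak g$. On any fixed disc, and for small $s>0$, the maps
$$
\phi_X^s\circ\phi_Y^s=\id+s(X+Y)+O(s^2)
$$
and
$$
\phi_Y^{-\sqrt s}\circ\phi_X^{-\sqrt s}\circ\phi_Y^{\sqrt s}\circ\phi_X^{\sqrt s}=\id+s[X,Y]+O(s^{3/2})
$$
are attainable by (a). By Lemma~\ref{lem:euler}, (a) and (b), the flows of $X+Y$ and $[X,Y]$ are attainable for positive times. For negative times we use the pairs $(-X,-Y)$ and $(Y,X)$, respectively.

Thus $\mathfrak g$ is a real Lie algebra containing $\K z^2\partial_z$ and $\K z^3\partial_z$. The identity $[z^2\partial_z,z^n\partial_z]=(n-2)z^{n+1}\partial_z$ finishes the proof.
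\end{proof}

\begin{prop}[Univalent maps are attainable]\label{prop:univ}
Let $\gamma\in\Diff(\K,0)$ be tangent to the identity and univalent on a disc $D_{R'}$. Then $\gamma$ is attainable on $D_{R'}$.
\end{prop}

\begin{proof}
Put $\psi_t(z):=\gamma(tz)/t$ for $0<t\leq1$, and $\psi_0:=\id$. These maps are univalent on $D_{R'}$ and depend smoothly on $t\in[0,1]$. Fix $r_1<r_2<R'$ and $\eta>0$.

The function $\dot\psi_t\circ\psi_t^{-1}$ is holomorphic on the simply connected domain $\psi_t(D_{R'})$, and it is $O(z^2)$. Divide it by $z^2$ and apply Runge's theorem. We obtain a polynomial $Y=O(z^2)$ such that
\begin{equation}\label{eq:runge}
|Y(\psi_t(u))-\dot\psi_t(u)|<\eta,\qquad |u|\leq r_2 .
\end{equation}
If $\K=\R$, we make the coefficients of $Y$ real by averaging $Y(z)$ and $\overline{Y(\bar z)}$. Condition \eqref{eq:runge} is open in $t$. Hence there are a partition $0=t_0<\dots<t_m=1$ and polynomials $Y_l$ satisfying \eqref{eq:runge} for all $t\in[t_{l-1},t_l]$.

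Let $z(t)$ solve $\dot z=Y_l(z)$ on each $[t_{l-1},t_l]$, with $z(0)=z_0\in\overline D_{r_1}$. Write $z(t)=\psi_t(u(t))$. As long as $|u|\leq r_2$, we have
$$
\psi_t'(u)\,\dot u=Y_l(\psi_t(u))-\dot\psi_t(u),\qquad\text{hence}\quad|\dot u|\leq C\eta .
$$
Here $C$ is the maximum of $1/|\psi'_t|$ on $[0,1]\times\overline D_{r_2}$. If $C\eta<r_2-r_1$, the solution therefore exists up to $t=1$, and $z(1)=\gamma(u(1))$ with $|u(1)-z_0|\leq C\eta$.

The map $z_0\mapsto z(1)$ is attainable on $D_{r_1}$, by Lemma~\ref{lem:poly} and (a). It tends uniformly to $\gamma$ as $\eta\to0$, so (b) applies.
\end{proof}

\section{Proof of Theorem A: a fixed point equation for one generator}\label{sec:A}

We keep the notation of Section~\ref{sec:words}.

\begin{prop}[Closing a relation]\label{prop:close}
There exist $U\in H$ and $g\in\mathcal B$ such that $g=U(L_\lambda,g)$. The pair $(L_\lambda,g)$ is non-free, and the group it generates is neither solvable nor free. If $\mu$ is transcendental, this group is torsion-free.
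\end{prop}

\begin{proof}
\emph{Step 1. The word.} The integer $q$ is invertible modulo $(q-1)^2(q+1)$. So there are arbitrarily large $N$ with
\begin{equation}\label{eq:cong}
q^N\equiv1\pmod{(q-1)^2(q+1)}.
\end{equation}
For these $N$, formulas \eqref{eq:vn} and \eqref{eq:a} show that $v_N\in\Lambda$. As $N\to\infty$, we have $v_N\to\beta$. Moreover, $y_{dN}[g](z)=q^Ng(z/q^N)$ tends to $\mu z$, uniformly in $z\in D_r$ and $g\in\mathcal B$.

Fix $r<r_1<R$ and put $D:=D_{|\mu|r_1}$. The map $\gamma_0$ is univalent on the larger disc $D_{|\mu|R}$. Let $T:=1+\sup_D|\gamma_0|$, and let $\delta$ be given by Proposition~\ref{prop:corr} for this $T$ and $\eta=\varepsilon/3$. We make three successive choices.
\begin{enumerate}
\item By Proposition~\ref{prop:univ} and Cauchy's estimates, choose an admissible word $C$ that is $\varepsilon/3$-close to $\gamma_0$ on $D$ and satisfies $|j(C)-\beta|<\delta/2$.
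\item Choose $N$ satisfying \eqref{eq:cong}, so large that $|v_N-\beta|<\delta/2$ and that, for all $g\in\mathcal B$,
$$
y_{dN}[g](D_r)\subset D,\qquad \big|\gamma_0\circ y_{dN}[g]-g_0\big|<\varepsilon/3\ \text{ on }D_r .
$$
\item The vector $v_N-j(C)$ lies in $\Lambda$ and has norm less than $\delta$. Choose an admissible word $E$ with $j(E)=v_N-j(C)$ that is $\varepsilon/3$-close to the identity on $D_T$.
\end{enumerate}
Put
$$
U:=E\,C\,y_{dN}\in H.
$$
For every $g\in\mathcal B$, the germ $U[g]$ extends to $D_r$, has coefficients in $\K$, and satisfies $|U[g]-g_0|\leq\varepsilon$ on $D_r$. Furthermore,
$$
j(Uy_{dN}^{-1})=j(E)+j(C)=v_N=j(yy_{dN}^{-1}).
$$
So $U[g]$ has the same $3$-jet as $g$. Therefore $U[g]\in\mathcal B$.

\smallskip
\emph{Step 2. The fixed point.} The set $\mathcal B$ is convex. By Montel's theorem it is compact in the Fr\'echet space $\mathcal O(D_r)$, and its topology is that of convergence of Taylor coefficients. Each coefficient of $U[g]$ is a polynomial in finitely many coefficients of $g$, since $\lambda$ and $\mu$ are fixed. Thus $g\mapsto U[g]$ is a continuous self-map of $\mathcal B$. By the Schauder--Tychonoff theorem it has a fixed point $g$. The relation $y^{-1}U$ is nontrivial by \eqref{eq:H}.

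\smallskip
\emph{Step 3. The group $G=\langle L_\lambda,g\rangle$.} Say that $z+az^{k+1}+\cdots$, with $a\neq0$ and $k\geq1$, has \emph{contact} $k$. The commutator of germs of contacts $k\neq l$ has contact $k+l$. So, if a group contains germs of two different contacts $k,l$, its derived subgroup contains germs of the different contacts $k+l$ and $2k+l$. The germs $e_1[g]$ and $e_2[g]$ have contacts $1$ and $2$. Hence $G$ is not solvable.

If $G$ were free, it would have rank two. The surjection $F_2\to G$ would then be injective, since $F_2$ is Hopfian. This contradicts Step~2.

Finally, let $\mu$ be transcendental. Since $\lambda$ is algebraic and $|\lambda|<1$, a multiplier $\lambda^a\mu^b$ is a root of unity only if $a=b=0$. An element of $G$ of finite order is thus tangent to the identity, and so it is the identity.
\end{proof}

\noindent\emph{Proof of Theorem~A.}

\emph{Statement (1).} Write $f=\varphi^{-1}\circ L_{\lambda_0}\circ\varphi$ and $g=\varphi^{-1}\circ g_*\circ\varphi$. Take $R$ so small that $g_*$ is univalent on $D_{2R}$, and that $\varphi^{-1}$ is holomorphic on a disc containing $L_{\lambda_0}(\overline D_R)\cup g_*(\overline D_R)$. Take $r$ such that $\varphi$ is holomorphic near $\overline D_r$ and $\varphi(\overline D_r)\subset D_{R/2}$.

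There are numbers $\lambda$ arbitrarily close to $\lambda_0$ such that $\lambda$ or $\lambda^{-1}$ is radical. By adding to $g_*$ an arbitrarily small cubic polynomial vanishing at $0$, we get a nondegenerate germ $g_0$ that is univalent on $D_R$ and has a transcendental multiplier. Apply Proposition~\ref{prop:close} on the disc $D_{R/2}$, with $\lambda^{\pm1}$, $g_0$ and an arbitrarily small $\varepsilon$. Conjugating back by $\varphi$, we obtain the required pairs on $D_r$.

\smallskip
\emph{Statement (2).} Every pair $(f,g)$ is the limit of the pairs $\big((1+\frac1n)f,\,g\big)$. For large $n$ their first entries are linearizable. By (1), these pairs lie in the closure of the set of non-free pairs, and hence so does $(f,g)$.

\smallskip
\emph{Statement (3).} Let $P_k$ denote the Taylor polynomial of degree $k$ at $0$. Fix a smooth function $\chi$ equal to $1$ near $0$, with compact support in $(-\varepsilon,\varepsilon)$ and in the domains of $f$ and $g$. By (2), applied to $(P_kf,P_kg)$, there is a non-free real analytic pair $(f_1,g_1)$ whose $k$-jets are as close as we wish to those of $(f,g)$. Put
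$$
f_2:=f+\chi\cdot(P_kf_1-P_kf),\qquad \tilde f(z):=f_2(z)+\chi(z/\delta)\big(f_1(z)-f_2(z)\big).
$$
The first correction is $C^k$-small by the choice of $f_1$. Since $f_1-f_2=O(z^{k+1})$, the second has $C^k$ norm $O(\delta)$ as $\delta\to0$. Near $0$ we have $\tilde f=f_1$. We define $\tilde g$ in the same way.\hfill$\Box$

\section{Local and global relations on one-manifolds}\label{sec:local}

We use three facts about a non-abelian free group.
\begin{itemize}
\item[(F1)] The centralizer of a nontrivial element is cyclic.
\item[(F2)] A nontrivial normal subgroup is non-abelian and has trivial centralizer. Consequently, finitely many nontrivial normal subgroups intersect nontrivially.
\item[(F3)] If, in some action, two nontrivial elements have disjoint supports, then the action is not faithful.
\end{itemize}
The first two are standard. For (F3), suppose that the action is faithful. The two elements then commute, so by (F1) they have a common nontrivial power. This power has empty support, a contradiction. Producing relations by displacing supports goes back at least to Brin and Squier \cite{BS}.

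\subsection{Local relations}

\begin{prop}[Closing at a point]\label{prop:point}
Let $\rho\in\Rep(M)$. Let $\Gamma$ be a finite connected subgraph of its Schreier graph with first Betti number at least $2$, and let $p$ be a vertex of $\Gamma$. Every neighborhood of $\rho$ contains a representation $\tilde\rho$ such that:
\begin{enumerate}
\item $\tilde\rho(V)$ is the identity near $p$, for some $V\in F\setminus\{1\}$;
\item $\Gamma$ is a subgraph of the Schreier graph of $\tilde\rho$;
\item the generators are changed only in a prescribed neighborhood of the vertices of $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a spanning tree of $\Gamma$ and two edges outside it, with labels $s_1,s_2$ and sources $p_1,p_2$. They determine loops $u_i=a_is_ib_i$ at $p$. Here $b_i$ follows the tree from $p$ to $p_i$, and $a_i$ follows it from $\rho(s_i)(p_i)$ back to $p$. The elements $u_1,u_2$ freely generate a subgroup of $F$.

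Apply Theorem~A (3) to $\rho(u_1),\rho(u_2)$ at $p$. If $p\in\partial M$, first extend these maps smoothly beyond $p$. We obtain perturbations $h_1,h_2$, supported arbitrarily near $p$, whose germs satisfy a relation $W\neq1$. Near $p_i$, replace $\rho(s_i)$ by
$$
\rho(a_i)^{-1}\circ h_i\circ\rho(b_i)^{-1}.
$$
This does not change the image of $p_i$. Distinct edges with the same label have distinct sources. Hence the two modifications are compatible, and they leave the germs along all other edges of $\Gamma$ unchanged. The germ of $\tilde\rho(u_i)$ at $p$ is therefore that of $h_i$. Take $V=W(u_1,u_2)$.
\end{proof}

We also need to be able to remove non-cyclic stabilizers.

\begin{lem}[Generic stabilizers]\label{lem:gen}
Let $O$ be a finite, possibly empty, $\rho$-invariant set containing $\partial M$. Let $\Rep_O$ be the set of representations that agree with $\rho$ on $O$. For a dense subset of $\Rep_O$, all points of $M\setminus O$ have cyclic stabilizers.
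\end{lem}

\noindent We postpone this transversality argument to the Appendix.

\subsection{Global relations}

We recall three known results on a group $G$ of orientation-preserving homeomorphisms of the circle.
\begin{itemize}
\item[(C1)] If $G$ has no finite orbit, it has a unique minimal set $\mathcal K$, and every orbit closure contains $\mathcal K$. The set $\mathcal K$ is the circle or a Cantor set. Collapsing the closure of each gap of $\mathcal K$ to a point gives a minimal action on a circle. See \cite[Section 5]{Gh}.
\item[(C2)] Suppose that $G$ acts minimally and preserves no probability measure. Then $G$ commutes with a free action of a finite cyclic group of orientation-preserving homeomorphisms, with the following property. On the quotient circle, every proper closed arc is mapped into any given nonempty open arc by some element of $G$. See \cite{Ma} and \cite[Section 5.2]{Gh}.
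\item[(C3)] Suppose that $G$ is finitely generated, consists of $C^2$ diffeomorphisms, and preserves no probability measure. Then some element of $G$ has a hyperbolic fixed point in $\mathcal K$. See \cite{Sa} for a Cantor set, and \cite{DKN} for $\mathcal K=S^1$.
\end{itemize}

For minimal actions, the next statement is close to the result of \cite{BMP}. The last paragraph of the proof deals with the gaps.

\begin{prop}[From a local relation to a global one]\label{prop:global}
Suppose that $\rho\in\Rep(S^1)$ preserves no probability measure. Suppose that some $V\neq1$ acts as the identity on an open arc $I$ meeting the minimal set $\mathcal K$. Then $\rho$ is not injective.
\end{prop}

\begin{proof}
Let $\bar\rho$ be the minimal action given by (C1). It has no invariant probability measure, since such a measure would have no atoms and would lift to $\mathcal K$. So (C2) applies to $\bar\rho$.

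As $\mathcal K$ is perfect, $V$ acts as the identity on a nonempty open arc $A$ of the quotient circle in (C2). Choose $h\in F$ mapping the complement of $A$ into $A$. Then $V$ and $hVh^{-1}$ have disjoint supports on the quotient circle. By (F3), some nontrivial element acts trivially on that circle. Under $\bar\rho$ it acts as a deck transformation, which has finite order. Hence $N:=\ker\bar\rho$ is nontrivial. Under $\rho$, the group $N$ fixes $\mathcal K$ pointwise.

Shrink $I$ so that its endpoints lie in $\mathcal K$ and it still meets $\mathcal K$. Every orbit meets $I$, so finitely many arcs $I_i=\rho(h_i)(I)$ cover the circle. Each $I_i$ is $N$-invariant. Let $N_i$ be the kernel of the action of $N$ on $I_i$. The element $V_i=h_iVh_i^{-1}$ is the identity on $I_i$, so $[Z,V_i]\in N_i$ for every $Z\in N$. By (F2) in $F$, one of these commutators is nontrivial. By (F2) in $N$, the intersection of the $N_i$ is nontrivial. It is contained in $\ker\rho$.
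\end{proof}

\section{Proof of Theorem B: finite orbits and overlapping contractions}\label{sec:B}

\subsection{Actions with a finite orbit}

\begin{prop}\label{prop:finite}
If $\rho\in\Rep(M)$ has a finite orbit, it is a limit of non-injective representations.
\end{prop}

\begin{proof}
Let $O=\partial M$ if $M=[0,1]$, and let $O$ be a finite orbit if $M=S^1$. Let $N$ be the subgroup fixing $O$ pointwise. It is normal and of finite index, and it is the stabilizer of each point of $O$. We make three arbitrarily small perturbations in $\Rep_O$.

First, we make each point of $O$ a hyperbolic fixed point of some element of $N$. In each component of the Schreier graph of $O$, choose an edge outside a spanning tree. If the corresponding loop has derivative $1$, change slightly the derivative of the generator at the source of that edge. This loop and its conjugates give the required elements.

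Second, by Lemma~\ref{lem:gen}, we arrange that $N$ has no common fixed point outside $O$. The two properties together persist under $C^1$-small perturbations in $\Rep_O$. Near $O$ this follows from hyperbolicity, and elsewhere from compactness.

Third, we apply Proposition~\ref{prop:point} to each component of the Schreier graph of $O$. A component with $v$ vertices has Betti number $(|S|-1)v+1\geq2$. After this, for every $p\in O$, the elements of $N$ with trivial germ at $p$ form a nontrivial normal subgroup of $N$. By (F2), some $V\in N\setminus\{1\}$ is the identity near all of $O$.

Let $I$ be a component of $M\setminus O$. The support of $V$ in $I$ lies in a compact interval $[a,b]\subset I$. The supremum of the $N$-orbit of $a$ is fixed by $N$, so it is the right end of $I$. Hence some $h\in N$ maps $a$ beyond $b$, and then $V$ and $hVh^{-1}$ have disjoint supports in $I$. By (F3), the action of $N$ on $I$ has a nontrivial kernel. There are finitely many components $I$, and by (F2) their kernels intersect nontrivially.
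\end{proof}

\subsection{Actions without an invariant measure}

\begin{prop}\label{prop:nomeasure}
Suppose that $\rho\in\Rep(S^1)$ preserves no probability measure and that its image is $C^1$-nondiscrete. Then every open neighborhood $\mathcal U$ of $\rho$ contains a non-injective representation.
\end{prop}

\begin{proof}
\emph{Step 1. Many contractions of one arc.} By (C3), some $a\in F$ has a hyperbolic attracting fixed point in the minimal set. Choose a closed arc $J$ with this point in its interior, and numbers $0<\theta<\Theta<1$, such that $\theta<\rho(a)'<\Theta$ on $J$. Fix an integer $n>1/\theta$.

By nondiscreteness, there are $w_k\neq1$ with $\rho(w_k)\to\id$ in $C^1$. The alphabet $S\cup S^{-1}$ has at least four letters. After passing to a subsequence, we can thus choose letters $\ell,\ell'$ such that $\ell^{-1}a\ell$ and all $\ell'w_k\ell'^{-1}$ are reduced as written. Choose distinct reduced words $h_1,\dots,h_n$ of equal length that begin with $\ell$ and end with $\ell'$. For one large $k$, put
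$$
c_i:=h_iw_kh_i^{-1}a,\qquad i=1,\dots,n.
$$
These words are distinct and have equal length. Every product $c_{i_1}c_{i_2}\cdots$ is reduced as written. Since $k$ is large, each $\rho(c_i)$ is $C^1$-close to $\rho(a)$.

We shrink $\mathcal U$ so that, for every representation in $\mathcal U$:
\begin{enumerate}
\item[(i)] each $c_i$ maps $J$ into its interior, with derivative in $(\theta,\Theta)$ on $J$;
\item[(ii)] every orbit meets the interior of $J$;
\item[(iii)] there is no invariant probability measure.
\end{enumerate}
Condition (ii) holds for $\rho$ by (C1). It is open, because finitely many translates of the interior of $J$ cover the circle. Condition (iii) is open by weak compactness of the set of probability measures.

By Lemma~\ref{lem:gen}, we can choose $\rho_0\in\mathcal U$ all of whose stabilizers are cyclic.

\smallskip
\emph{Step 2. A point with two codes.} For $\sigma\in\{1,\dots,n\}^{\mathbb N}$, let $\pi_0(\sigma)$ be the unique point of $\bigcap_l\rho_0(c_{\sigma_1}\cdots c_{\sigma_l})(J)$. We claim that there are codes $\sigma,\sigma'$ with
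$$
\sigma_1\neq\sigma'_1,\qquad \pi_0(\sigma)=\pi_0(\sigma')=:p .
$$
Suppose not. By compactness, codes with different first entries then give points at distance at least some $\delta>0$. By (i), codes differing among their first $l$ entries give points at distance at least $\delta\theta^l$. Hence $(n^l-1)\delta\theta^l\leq|J|$ for all $l$. This contradicts $n\theta>1$.

\smallskip
\emph{Step 3. The two codes move at different speeds.} Given smooth functions $Y_s$ on the circle, $s\in S$, put $\rho_t(s):=(\id+tY_s)\circ\rho_0(s)$. For small $t$ we have $\rho_t\in\mathcal U$. Let $\pi_t$ be the corresponding coding map.

The sequence $z_l=\pi_t(\sigma_{l+1},\sigma_{l+2},\dots)$, $l\geq0$, solves the system $z_{l-1}=\rho_t(c_{\sigma_l})(z_l)$. This is the fixed point equation of a contraction of sequences in $J$, in the supremum norm, and the contraction is $C^1$ in $t$ and in the sequence. So $\pi_t(\sigma)$ is $C^1$ in $t$. At $t=0$,
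\begin{equation}\label{eq:der}
\frac{d}{dt}\pi_t(\sigma)=\sum_{l\geq1}\rho_0(c_{\sigma_1}\cdots c_{\sigma_{l-1}})'(z_{l-1})\cdot\frac{\partial\rho_t(c_{\sigma_l})}{\partial t}(z_l).
\end{equation}

We rewrite this sum letter by letter. The Cayley tree of $F$ has edges $(u,us)$, with $u\in F$ and $s\in S$. Put
$$
p_u:=\rho_0(u)^{-1}(p),\qquad\omega(u):=\rho_0(u)'(p_u)>0 .
$$
The infinite reduced word $c_{\sigma_1}c_{\sigma_2}\cdots$ is a ray in the tree. By the chain rule, an edge $(u,us)$ of this ray contributes $\omega(u)Y_s(p_u)$ to \eqref{eq:der} if it is crossed from $u$ to $us$. It contributes $-\omega(u)Y_s(p_u)$ if it is crossed the other way. By (i), the weights $\omega(u)$ decay geometrically along the ray.

The rays of $\sigma$ and $\sigma'$ are distinct. Let $\mathcal L$ be the geodesic line oriented from the end given by $\sigma'$ to the end given by $\sigma$. Then
\begin{equation}\label{eq:line}
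\frac{d}{dt}\Big|_{t=0}\big(\pi_t(\sigma)-\pi_t(\sigma')\big)=\sum_{(u,us)\subset\mathcal L}\pm\,\omega(u)Y_s(p_u)=\sum_{s\in S}\int Y_s\,d\nu_s .
\end{equation}
The signs record the direction in which $\mathcal L$ crosses the edges. The $\nu_s$ are finite signed atomic measures, independent of the $Y_s$. Two edges contribute to the same atom of the same $\nu_s$ exactly when they differ by left translation by an element of the stabilizer of $p$.

We show that some atom has nonzero mass. This is clear if the stabilizer is trivial. Otherwise it is generated by an element $b\neq1$, which acts on the tree as a translation along an axis $\mathcal A$. There are two cases.
\begin{itemize}
\item The line $\mathcal L$ contains an edge of $\mathcal A$. All translates of this edge by powers of $b$ lie on $\mathcal A$ and point the same way. The set $\mathcal L\cap\mathcal A$ is connected, so $\mathcal L$ runs through it in one direction. All contributions to the corresponding atom thus have the same sign.
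\item The line $\mathcal L$ contains no edge of $\mathcal A$. Its nearest-point projection to $\mathcal A$ is then a single vertex. So $b^m\mathcal L$ is disjoint from $\mathcal L$ for $m\neq0$, and each atom receives just one contribution.
\end{itemize}
Hence the $\nu_s$ are not all zero, and we can choose the $Y_s$ so that \eqref{eq:line} does not vanish.

\smallskip
\emph{Step 4. A common fixed point.} By Step~3, there is $t_0>0$ such that $\rho_t\in\mathcal U$ for $|t|\leq t_0$, and such that $\pi_t(\sigma)-\pi_t(\sigma')$ has opposite signs at $t=\pm t_0$. Put
$$
u:=c_{\sigma_1}\cdots c_{\sigma_l},\qquad u':=c_{\sigma'_1}\cdots c_{\sigma'_l}.
$$
The contractions $\rho_t(u)$ and $\rho_t(u')$ of $J$ have unique fixed points, which depend continuously on $t$. They lie within $\Theta^l|J|$ of $\pi_t(\sigma)$ and $\pi_t(\sigma')$, respectively. For large $l$, the intermediate value theorem gives a parameter $t$ at which they are the same point $p'$.

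The words $uu'$ and $u'u$ are reduced and begin with different blocks, so $u$ and $u'$ do not commute. Their loops at $p'$ therefore span a finite subgraph of the Schreier graph of $\rho_t$ with Betti number at least $2$. Proposition~\ref{prop:point} gives $\tilde\rho\in\mathcal U$ and $V\neq1$ such that $\tilde\rho(V)$ is the identity near $p'$ and $\tilde\rho(u)(p')=p'$.

By (i) and (ii), the closure of every orbit of $\tilde\rho$ contains $p'$. So $p'$ lies in the minimal set of $\tilde\rho$. By (iii) and Proposition~\ref{prop:global}, $\tilde\rho$ is not injective.
\end{proof}

\noindent\emph{Proof of Theorem~B.} Proposition~\ref{prop:finite} gives statement (1), and also statement (2) when there is a finite orbit. By Proposition~\ref{prop:nomeasure}, it remains to treat $\rho\in\Rep(S^1)$ with an invariant probability measure $\nu$ and without finite orbits.

In this case the rotation number is a homomorphism on $F$, and its kernel fixes the support of $\nu$ pointwise. If all generators had rational rotation numbers, this kernel would have finite index and there would be a finite orbit. So some generator has an irrational rotation number. By Denjoy's theorem, $\nu$ has full support and no atoms. The action is then topologically conjugate to an action by rotations. Its image is abelian, so $\rho$ itself is not injective.\hfill$\Box$

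\section{Appendix}

\noindent\emph{Proof of Lemma~\ref{lem:euler}.}
Choose $0<\delta_0<1$ and $T$ such that the trajectories starting in $Q$ exist up to time $t+\delta_0$ and stay in $D_{T-1}$. Let $C$ bound $|X'|$ and $|XX'|$ on $D_T$, and let $\delta<\delta_0$. For $z\in Q$, put $\epsilon_l:=|\Phi^l(z)-\phi_X^{ls}(z)|$. If $l<m$ and $\epsilon_l<1$, then $\Phi^l(z)\in D_T$ and
$$
\epsilon_{l+1}\leq(1+Cs)\epsilon_l+\delta s+Cs^2 .
$$
By induction,
$$
\epsilon_l\leq ls(\delta+Cs)e^{Cls}\leq(t+1)(1+C)e^{C(t+1)}\delta,\qquad l\leq m,
$$
provided that $\delta$ is so small that the last bound is less than $1$. This bound tends to $0$ with $\delta$, and so does $\sup_Q|\phi_X^{ms}-\phi_X^t|$.\hfill$\Box$

\bigskip

\noindent\emph{Proof of Lemma~\ref{lem:gen}.}
Suppose that a point of $M\setminus O$ has a non-cyclic stabilizer. Then the Schreier graph contains a finite subgraph with $v$ vertices, all outside $O$, and with $e>v$ edges.

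Fix an abstract labelled graph $\Gamma$ with $v$ vertices and $e>v$ edges, in which no two edges have the same source and label. Fix also an integer $m\geq1$. Let $Z_{\Gamma,m}\subset\Rep_O$ consist of the representations whose Schreier graph contains a copy of $\Gamma$ with vertices at distance at least $1/m$ from each other and from $O$. This set is closed, by compactness of $M$. The space $\Rep_O$ is completely metrizable. By Baire's theorem, it suffices to prove that $Z_{\Gamma,m}$ has empty interior.

Let $\mathcal E$ be a finite-dimensional space of smooth functions that vanish on $O$ and take arbitrary prescribed values at any $v$ distinct points of $M\setminus O$. For example, multiply the trigonometric polynomials of degree at most $v$ by a smooth function whose zero set is $O$. Given $\rho_0\in\Rep_O$ and a small $\tau\in\mathcal E^S$, put $\rho_\tau(s):=\rho_0(s)+\tau_s$. Then $\rho_\tau\in\Rep_O$.

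Consider the manifold of pairs formed by a small $\tau$ and an injective placement of the vertices of $\Gamma$ in $M\setminus O$. An edge labelled $s$ from $p$ to $p'$ imposes the equation $\rho_\tau(s)(p)=p'$. By the choice of $\mathcal E$, the differentials of these $e$ equations with respect to $\tau$ are independent. Their solution set is thus empty or a submanifold of dimension
$$
\dim\mathcal E^S+v-e<\dim\mathcal E^S .
$$
Its projection to $\mathcal E^S$ has measure zero. Hence $\rho_\tau\notin Z_{\Gamma,m}$ for some arbitrarily small $\tau$.\hfill$\Box$

\end{document}
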